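\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}

\title[The extremal metric for $\lambda_1$ on the Klein bottle]
{A short proof of the uniqueness of the extremal metric for the least eigenvalue on the Klein bottle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{eigenvalue; Laplacian; Klein bottle; extremal metric; Wronskian; Sturm comparison}
\subjclass[2020]{primary 58J50, 58E11; secondary 34B24, 53C42}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of El Soufi, Giacomini and Jazar that the metric of revolution found by Jakobson, Nadirashvili and Polterovich is, up to scaling, the only extremal metric for the first eigenvalue of the Laplacian on the Klein bottle. The original proof integrates a Hamiltonian system and estimates a ratio of hyperelliptic periods numerically. We replace this analysis by a Wronskian identity and two sign conditions for a single linear differential equation.
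\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let $\lambda_1(M,g)$ be the least positive eigenvalue of the Laplacian of a closed Riemannian surface $(M,g)$. It is bounded above on the metrics of given area \cite{YY,LY}, which leads one to look for its maxima and, more generally, its critical points. A metric $g$ is called \emph{extremal} if
$$\lambda_1(M,g_\varepsilon)\le\lambda_1(M,g)+o(\varepsilon)\qquad(\varepsilon\to0)$$
along every area preserving deformation $g_\varepsilon$ of $g$. The extremal metrics of the sphere and of the projective plane are the round ones, and those of the torus are the flat square and equilateral ones \cite{MR,EI1,EI2}.

On the Klein bottle $\K$, Jakobson, Nadirashvili and Polterovich \cite{JNP} discovered the extremal metric
$$g_0=\frac{9+(1+8\cos^2v)^2}{1+8\cos^2v}\left(du^2+\frac{dv^2}{1+8\cos^2v}\right),$$
$0\le u<\frac\pi2$, $0\le v<\pi$. In these coordinates the identifications are
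\begin{equation}\label{glue}
(u,v)\sim(u,v+\pi)\sim(u+\tfrac\pi2,v^*),
\end{equation}
where $v\mapsto v^*$ is the decreasing involution of $\R$ which fixes $\frac\pi3$ and satisfies $\tan v\tan v^*=3$. They conjectured the following statement, which was proved by El Soufi, Giacomini and Jazar \cite{EGJ}. Our purpose is to give it a short proof.

\begin{theorem}\label{main}
A Riemannian metric on $\K$ is extremal for $\lambda_1$ if and only if it is isometric to a constant multiple of $g_0$.
\end{theorem}

\begin{remark}
The supremum of $\lambda_1\cdot\mathrm{Area}$ on $\K$ is attained by a smooth metric; see \cite{N} and, for a complete proof, \cite{CKM}. It is therefore attained by $g_0$ and equals $12\pi E(2\sqrt2/3)$, the value computed in \cite{JNP}. Here $E$ is the complete elliptic integral of the second kind.
\end{remark}

The first eigenfunctions of $g_0$ define an isometric minimal immersion $h_0:(\K,g_0)\to\Sph^4$, whose image is the bipolar surface of Lawson's torus $\tau_{3,1}$ \cite{JNP}. We also recover the second theorem of \cite{EGJ}.

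\begin{theorem}\label{immersion}
Let $h:(\K,g)\to\Sph^{d-1}$ be an isometric minimal immersion into a unit sphere by first eigenfunctions. Then, up to a diffeomorphism of $\K$, one has $g=g_0$ and $h=\rho\circ h_0$, where $\rho:\R^5\to\R^d$ is a linear isometric embedding.
\end{theorem}

It is known from \cite{N,JNP} that an extremal metric on $\K$ comes from a solution of the system
$$\varphi_k''=(k^2-2f)\varphi_k\quad(k=0,1,2),\qquad f=\varphi_1^2+4\varphi_2^2,$$
whose initial data are determined by the number $p=\varphi_2(0)$. The difficulty is to show that periodicity and the nodal properties of first eigenfunctions force $p^2=3/8$. The range $p^2\ge3/4$ was excluded in \cite{JNP}. For the remaining values, the proof in \cite{EGJ} separates the variables of the system and obtains two oscillations whose periods are hyperelliptic integrals. It concludes from the fact, read off a numerically computed graph, that the ratio of these periods lies between $1$ and $2$ for every $p$. We know of no other proof.

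We do not integrate the nonlinear system, and we treat all values of $p$ together. On a half period $[0,L]$, we consider the \emph{linear} equation
\begin{equation}\label{aux}
w''=\left(\tfrac52-2f\right)w,
\end{equation}
which lies halfway between the equations of $\varphi_1$ and $\varphi_2$. One differentiation shows that, for every solution $w$, the quantity
$$(8\varphi_2^2-3)(5w^2-2w'^2)$$
has the same value at $0$ and at $L$. Sturm comparison shows that the transfer matrix of \eqref{aux} from $0$ to $L$ cannot take the form $5w^2-2w'^2$ to a multiple of itself. Hence $8p^2-3=0$. The description of all the orbits of the system given in \cite{EGJ} is not needed, and we do not recover it.

The reduction in Section 2 follows \cite{N,JNP,EGJ}, shortened by an averaging argument, and the explicit solution in Subsection \ref{explicit} is that of \cite{JNP}. Our conserved quantity is modelled on Uhlenbeck's integrals of the Neumann system \cite{U}, which were applied to the present problem in \cite[\S2.4]{JNP}. The relation between that system and Hill's equation is classical \cite{M}. What is new is the use of \eqref{aux}, together with Proposition \ref{key}, to determine $p$.

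\section{Preliminaries: reduction to a boundary value problem}

Besides uniformization and elementary Sturm--Liouville theory \cite[Chapter 8]{CL}, we use two general results about a closed surface $M$. They are also the starting point of \cite{EGJ}.
\begin{itemize}
\item[(A)] A metric $g$ on $M$ is extremal if and only if there is an isometric immersion $h:(M,g)\to\R^d$ whose components are first eigenfunctions \cite{EI2,EI3}. Such a map is a minimal immersion into the sphere $|h|^2=2/\lambda_1(M,g)$ \cite{T}.
\item[(B)] If $M$ is not a sphere and $(M,g)$ admits such an immersion, then every conformal diffeomorphism of $(M,g)$ is an isometry \cite{MR,EI1}.
\end{itemize}

For $L>0$, let $\K_L$ be the quotient of $\R^2$ by the group generated by
$$(x,y)\mapsto(x+\pi,-y),\qquad(x,y)\mapsto(x,y+2L).$$
By uniformization, every Riemannian Klein bottle is isometric to some $\K_L$ with a metric $g=f\,(dx^2+dy^2)$. Translations in $x$ act conformally on $\K_L$. So if $g$ is extremal, (B) shows that $f$ depends only on $y$; it is then even and $2L$-periodic.

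\begin{proposition}\label{reduction}
Let $f$ be a smooth, positive, even, $2L$-periodic function, and let $g=f(y)(dx^2+dy^2)$ on $\K_L$. Then $g$ is extremal with $\lambda_1=2$ if and only if there are functions $\varphi_0,\varphi_1,\varphi_2$ on $[0,L]$ such that
\begin{itemize}
\item[(a)] $\varphi_k''=(k^2-2f)\varphi_k$ for $k=0,1,2$;
\item[(b)] $\sum_k\varphi_k^2=1$ and $\sum_k\varphi_k'^2=\varphi_1^2+4\varphi_2^2=f$;
\item[(c)] $\varphi_0'=\varphi_1=\varphi_2'=0$ at $0$ and at $L$;
\item[(d)] $\varphi_1>0$ on $(0,L)$, $\varphi_2>0$ on $[0,L]$, $\varphi_0(0)>0$, and $\varphi_0$ has exactly one zero.
\end{itemize}
\end{proposition}

\begin{proof}
By Fourier expansion in $x$, the eigenspaces of $g$ are spanned by the functions $\psi(y)\cos kx$ and $\psi(y)\sin kx$, $k\ge0$, where $\psi$ is $2L$-periodic, has the parity of $k$, and solves
$$-\psi''+k^2\psi=\lambda f\psi.$$
On $[0,L]$ this is a Neumann problem for even $k$ and a Dirichlet problem for odd $k$. Its eigenvalues $\mu_{k,0}<\mu_{k,1}<\cdots$ are simple, and the eigenfunction of $\mu_{k,j}$ has exactly $j$ zeros in $(0,L)$. We have $\mu_{0,0}=0$, and the Rayleigh quotient gives $0<\mu_{k,0}<\mu_{k+2,0}$ for $k\ge1$. Hence
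\begin{equation}\label{min}
\lambda_1=\min\{\mu_{0,1},\ \mu_{1,0},\ \mu_{2,0}\},
\end{equation}
and every other positive $\mu_{k,j}$ is strictly larger than $\lambda_1$.

Suppose that $g$ is extremal with $\lambda_1=2$. The immersion given by (A) then has the form
\begin{equation}\label{h}
h(x,y)=\sum_{k=0}^2\varphi_k(y)e_k(x),\qquad e_k(x)=a_k\cos kx+b_k\sin kx,
\end{equation}
with $a_k,b_k\in\R^d$. The $\varphi_k$ satisfy (a) and (c), and each is either zero or an eigenfunction for the corresponding eigenvalue in \eqref{min}. Normalize $e_k$ so that $|e_k|^2$ has mean value $1$; then $|e_k'|^2$ has mean value $k^2$. Averaging the identities $|h|^2=1$ and $|\partial_yh|^2=|\partial_xh|^2=f$ over $x\in[0,2\pi]$ gives (b).

By (b) and (c),
\begin{equation}\label{ends}
\varphi_1'^2=4\varphi_2^2=f>0\quad\text{at $0$ and at $L$}.
\end{equation}
So $\varphi_1$ and $\varphi_2$ are nonzero, and after changes of sign they are positive as in (d). If $\varphi_0$ were zero, we would have $\varphi_1^2+\varphi_2^2=1$. At a maximum point of $\varphi_1$ this gives $\varphi_1'=\varphi_2'=0$, hence $f=0$, which is impossible. Thus $\varphi_0$ is an eigenfunction for $\mu_{0,1}$, and a choice of its sign gives (d).

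Conversely, (a), (c) and (d) imply $\mu_{0,1}=\mu_{1,0}=\mu_{2,0}=2$, so that $\lambda_1=2$. Extend the $\varphi_k$ by parity and periodicity. The components of
\begin{equation}\label{h0}
\bigl(\varphi_0(y),\ \varphi_1(y)e^{ix},\ \varphi_2(y)e^{2ix}\bigr):\K_L\to\Sph^4
\end{equation}
are first eigenfunctions, and this map is isometric by (b). Hence $g$ is extremal by (A).
\end{proof}

\section{Study of the boundary value problem: proof of the results}

The main step is the following.

\begin{theorem}\label{ode}
There is exactly one choice of $L$, $f$, $\varphi_0$, $\varphi_1$, $\varphi_2$ satisfying {\rm(a)--(d)}. It has $\varphi_2(0)=\sqrt{3/8}$.
\end{theorem}

Fix a solution of (a)--(d), and put $p=\varphi_2(0)>0$ and $q=\varphi_2(L)>0$. By \eqref{ends} and (d),
\begin{equation}\label{slopes}
\varphi_1'(0)=2p,\qquad\varphi_1'(L)=-2q.
\end{equation}
Let $C$ and $S$ be the solutions of \eqref{aux} with
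$$C(0)=S'(0)=1,\qquad C'(0)=S(0)=0,$$
so that $CS'-C'S=1$. The value of $p$ will follow from three properties of \eqref{aux}.

\begin{proposition}\label{key}
Set $\sigma=8p^2-3$ and $\tau=8q^2-3$.
\begin{enumerate}
\item Every solution $w$ of \eqref{aux} satisfies
$$\sigma\bigl(5w(0)^2-2w'(0)^2\bigr)=\tau\bigl(5w(L)^2-2w'(L)^2\bigr).$$
\item $C(L)+S'(L)<0$.
\item $C'(L)<0\le S(L)$.
\end{enumerate}
\end{proposition}

\subsection{Proof of Proposition \ref{key}(1): a first integral}
For a solution $w$ of \eqref{aux}, the Wronskians $W_k=W_k[w]=\varphi_kw'-\varphi_k'w$ satisfy
\begin{equation}\label{wr}
W_0'=\tfrac52\varphi_0w,\qquad W_1'=\tfrac32\varphi_1w,\qquad W_2'=-\tfrac32\varphi_2w.
\end{equation}
Since $\sum\varphi_k^2=1$ and $\sum\varphi_k\varphi_k'=0$, we also have $\sum\varphi_kW_k=w'$. Therefore
$$H=\tfrac25W_0^2+\tfrac23W_1^2-\tfrac23W_2^2-w^2$$
is constant: $H'=2w\sum\varphi_kW_k-2ww'=0$. At $y=0$, by (b), (c) and \eqref{slopes},
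$$H=\tfrac25(1-p^2)w'^2+\tfrac83p^2w^2-\tfrac23p^2w'^2-w^2=\frac{8p^2-3}{15}\,(5w^2-2w'^2).$$
The same formula holds at $y=L$ with $q$ in place of $p$. This proves (1).

\subsection{Proof of Proposition \ref{key}(2): the trace}
We first check the Sturm comparison inequalities
\begin{equation}\label{sturm}
S>\frac{\varphi_1}{2p},\qquad C<\frac{\varphi_2}{p}\qquad\text{on }(0,L).
\end{equation}
We have $W_1[S](0)=0$. By \eqref{wr}, as long as $S$ stays positive, so does $W_1[S]$, and $S/\varphi_1$ increases from its initial limit $1/(2p)$. Thus $S$ cannot have a first zero in $(0,L)$, and the first inequality holds. In the same way $W_2[C](0)=0$, and $C/\varphi_2$ decreases from $1/p$ as long as $C$ stays positive. If $C$ vanishes in $(0,L)$, it is negative afterwards, because $(C/S)'=-1/S^2$. This gives the second inequality.

Now integrate $W_1[C]'$ and $W_2[S]'$ over $[0,L]$. By \eqref{wr}, (c) and \eqref{slopes},
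$$2q\,C(L)+2p=\frac32\int_0^L\varphi_1C\,dy,\qquad q\,S'(L)-p=-\frac32\int_0^L\varphi_2S\,dy.$$
Adding half of the first identity to the second, we obtain
$$q\bigl(C(L)+S'(L)\bigr)=\frac34\int_0^L(\varphi_1C-2\varphi_2S)\,dy.$$
The integrand is negative, since $\varphi_1C<\varphi_1\varphi_2/p<2\varphi_2S$ by \eqref{sturm}. This proves (2).

\subsection{Proof of Proposition \ref{key}(3): the off-diagonal entries}
The inequality $S(L)\ge0$ follows from \eqref{sturm}. For $z\in\R$, take the solution of $w''=(z-2f)w$ with $w(0)=1$, $w'(0)=0$, and write $(w,-w')=r(\cos\alpha_z,\sin\alpha_z)$ with $r>0$ and $\alpha_z(0)=0$. The Pr\"ufer angle $\alpha_z$ satisfies
$$\alpha_z'=\sin^2\alpha_z+(2f-z)\cos^2\alpha_z.$$
Hence $\alpha_z(L)$ is strictly decreasing in $z$, and $\alpha_z$ crosses $\frac\pi2+\pi\mathbb{Z}$ only upwards, at the zeros of $w$. For $z=4$ and $z=0$, the solution is a multiple of $\varphi_2$ and $\varphi_0$ respectively, so (c) and (d) give $\alpha_4(L)=0$ and $\alpha_0(L)=\pi$. Thus $0<\alpha_{5/2}(L)<\pi$, and $C'(L)<0$.

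\subsection{Proof of Theorem \ref{ode}: uniqueness}
In this subsection $C,S,C',S'$ stand for their values at $L$. Put
$$T=\begin{pmatrix}C&S\\C'&S'\end{pmatrix},\qquad J=\begin{pmatrix}5&0\\0&-2\end{pmatrix}.$$
Proposition \ref{key}(1) says that $\sigma J=\tau\,T^{t}JT$, or $\sigma JT^{-1}=\tau\,T^{t}J$. Since $\det T=1$, this reads
$$\sigma\begin{pmatrix}5S'&-5S\\2C'&-2C\end{pmatrix}=\tau\begin{pmatrix}5C&-2C'\\5S&-2S'\end{pmatrix}.$$
The diagonal entries give $\sigma S'=\tau C$ and $\sigma C=\tau S'$. Hence $(\sigma-\tau)(C+S')=0$, and $\sigma=\tau$ by Proposition \ref{key}(2). An off-diagonal entry then gives $\sigma(5S-2C')=0$, and $\sigma=0$ by Proposition \ref{key}(3). Therefore $p^2=3/8$.

The vector $\varphi=(\varphi_0,\varphi_1,\varphi_2)$ thus has the initial data
$$\varphi(0)=\bigl(\sqrt{5/8},\,0,\,\sqrt{3/8}\bigr),\qquad\varphi'(0)=\bigl(0,\,\sqrt{3/2},\,0\bigr).$$
Since $f=\varphi_1^2+4\varphi_2^2$, (a) is an autonomous system for $\varphi$. These data therefore determine $\varphi$ and $f$, and also $L$, which is the first positive zero of $\varphi_1$.

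\subsection{Proof of Theorem \ref{ode}: existence}\label{explicit}
Following \cite[\S3.2]{JNP}, define $\theta(y)$ and $L$ by
$$\theta'=\sqrt{3+\sin^2\theta},\qquad\theta(0)=0,\qquad\theta(L)=\pi.$$
The function $\theta$ is odd and $\theta(y+L)=\theta(y)+\pi$. Set
\begin{equation}\label{solution}
\varphi_0=\sqrt{\frac58}\,\cos\theta,\quad\varphi_1=\frac{\sin\theta}{\sqrt2},\quad\varphi_2=\frac{\theta'}{\sqrt8},\quad f=\frac32+\sin^2\theta.
\end{equation}
From $\theta''=\sin\theta\cos\theta$ we get
$$(\cos\theta)''=-2f\cos\theta,\qquad(\sin\theta)''=(1-2f)\sin\theta,\qquad\theta'''=(4-2f)\theta',$$
which is (a). The identities $\sum\varphi_k^2=1$ and $\varphi_1^2+4\varphi_2^2=f$ are immediate, as are (c) and (d). Finally $\sum\varphi_k'^2=-\sum\varphi_k\varphi_k''=2f-f=f$, which completes (b) and the proof of Theorem \ref{ode}.

\begin{proof}[End of the proof of Theorems \ref{main} and \ref{immersion}]
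By Section 2 and Theorem \ref{ode}, there is, up to isometry, exactly one extremal metric on $\K$ with $\lambda_1=2$, namely the metric $f(y)(dx^2+dy^2)$ on $\K_L$ given by \eqref{solution}. To identify it with $g_0$, put $D=1+8\cos^2v$. The involution in \eqref{glue} satisfies
$$(\cos v^*,\sin v^*)=\frac{(\sin v,\,3\cos v)}{\sqrt D},\qquad\frac{dv^*}{dv}=-\frac3D.$$
The change of variables $x=2u$, $\theta=v-v^*$ turns \eqref{glue} into the identifications of $\K_L$, and
$$\sin\theta=\frac{3-D}{2\sqrt D},\qquad\sqrt{3+\sin^2\theta}=\frac{3+D}{2\sqrt D},\qquad\frac{d\theta}{dv}=\frac{3+D}{D}.$$
Hence $dy=2\,dv/\sqrt D$ and $f=(9+D^2)/(4D)$, so that
$$f\,(dx^2+dy^2)=\frac{9+D^2}{D}\left(du^2+\frac{dv^2}{D}\right)=g_0.$$
Since extremality is invariant under scaling, this proves Theorem \ref{main}.

Now let $h$ be as in Theorem \ref{immersion}. By (A), $g$ is extremal and $\lambda_1=2$. We may thus assume that $g=g_0$ and that $h$ is given by \eqref{h} and \eqref{solution}. Subtracting $\sum\varphi_k^2=1$ from $|h|^2=1$ gives
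$$\sum_{k=1}^2\bigl(|e_k(x)|^2-1\bigr)\varphi_k(y)^2+2\sum_{j<k}\langle e_j(x),e_k(x)\rangle\,\varphi_j(y)\varphi_k(y)=0.$$
The five functions of $y$ in this identity are linearly independent. Indeed, $\varphi_1^2$ and $\varphi_2^2$ are not proportional, and the parities under $\theta\mapsto-\theta$ and $\theta\mapsto\pi-\theta$ distinguish the three mixed products from each other and from the squares. So $e_0,e_1(x),e_2(x)$ are orthonormal for every $x$. Comparing Fourier coefficients in these relations, we find that $a_0,a_1,b_1,a_2,b_2$ are orthonormal. They are the columns of a linear isometric embedding $\rho$ with $h=\rho\circ h_0$, where $h_0$ is the map \eqref{h0}. This proves Theorem \ref{immersion}.
\end{proof}

\end{document}
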